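\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short proof of transitivity of endomorphisms]{A short proof of the characterization of approximate unitary equivalence of finite index endomorphisms of the AFD factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shimada's theorem, which decides by means of the flow of weights whether two finite index endomorphisms of an AFD factor of type III are approximately unitarily equivalent.
Matrix units reduce the problem to the comparison of two positive functionals, and a martingale argument reduces the latter to the comparison of eigenvalues of matrices.
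Besides basic modular theory, we use only the fact that the factor is a Krieger factor.
The proof needs no Rohlin flows, no ultraproducts and no previously known case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we give a short proof of the main theorem of Shimada \cite{S} (Theorem \ref{main}).
That theorem concerns two finite index endomorphisms $\rho$, $\sigma$ of an AFD factor $M$ of type III.
It says that $\sigma$ is a limit of inner perturbations of $\rho$ exactly when the left inverses of their canonical extensions, suitably normalized, agree on the center of the continuous core.

The question comes from the classification of group actions.
Approximate innerness is one of the basic hypotheses in the work of Connes \cite{C1} and Ocneanu \cite{O} on discrete groups.
For duals of compact groups and for discrete Kac algebras, it has to be understood for endomorphisms (See Masuda--Tomatsu \cite{MT3}).
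The approximately inner automorphisms of $M$ were determined by Kawahigashi--Sutherland--Takesaki \cite{KST}, following an announcement of Connes, and Marrakchi \cite{Ma} has another proof in the type $\mathrm{III}_1$ case.
Masuda--Tomatsu \cite{MT1} determined the approximately inner endomorphisms in terms of the canonical extension of Izumi \cite{I}.
Shimada's theorem extends these results to arbitrary pairs of finite index endomorphisms.

The proof in \cite{S} has four stages.
Unitaries are first constructed in the core by disintegration over its center.
They are then made almost invariant under the dual action, by using the Rohlin property in an ultraproduct.
Next, they are carried back to $M$ by Takesaki duality.
Finally, unequal indices are treated by composing with approximately inner endomorphisms of prescribed index and module.

None of these stages occurs here, because we construct the unitaries in $M$ from the start.
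The core serves only to define the invariant $\hat{\psi}$ which Haagerup--St\o rmer \cite{HS} attach to a positive functional $\psi$.
The proof consists of two observations.
The first is that Shimada's condition means that $\psi\circ\phi_\rho$ and $\psi\circ\phi_\sigma$ have the same invariant for every $\psi$, where $\phi_\rho$ and $\phi_\sigma$ are the standard left inverses.
The indices disappear at this point.
The second is that unitaries which work for one functional at a time can be patched, by matrix units, into a unitary which works for finitely many functionals at once.

For a single functional, what we need is the AFD case of the distance formula of \cite{HS}, which is mentioned in \cite{S} as an analogue of Theorem \ref{main}.
This case has a short proof, and we include it (Proposition \ref{distance}).
Thus the only deep result which we quote is the theorem of Connes and Haagerup that $M$ is a Krieger factor (Theorem \ref{krieger}), a statement about $M$ alone.
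Their work underlies the original proof as well, since the Rohlin property of the dual action is deduced from it in Masuda--Tomatsu \cite{MT2}.

The individual tools are not new.
The invariant $\hat\psi$, its basic properties and the idea of computing it along an increasing sequence of subalgebras are due to Haagerup--St\o rmer \cite{HS} (See also Connes--Woods \cite{CW}).
They also related the invariant to the Connes--Takesaki module, which is the automorphism case of our first observation.
The map between flows of weights induced by a conditional expectation appears in Haagerup--Musat \cite{HM}.
Approximation by expectations onto finite dimensional subalgebras goes back to Connes \cite{C2}, and it is applied to $L_p$-spaces in Junge--Ruan--Xu \cite{JRX} and Gao--Huang--Zhu \cite{GHZ}.

\section{Preliminaries}
\subsection{Notations}
All von Neumann algebras have separable preduals, subalgebras are unital, and homomorphisms are unital and normal.
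Let $N$ be a von Neumann algebra and $\cZ(N)$ its center.
For $\psi\in N_*$ and $a,b\in N$, set $(a\psi b)(x):=\psi(bxa)$.

We use Takesaki's theorem (Theorem IX.4.2 of \cite{T}) in the following form.
A subalgebra which is globally invariant under the modular group of a faithful normal state $\varphi$ is the range of a unique $\varphi$-preserving normal conditional expectation.
Conversely, if $E:N\to A$ is a faithful normal conditional expectation and $\varphi$ is a faithful normal semifinite weight of $A$, then $\sigma^{\varphi\circ E}$ extends $\sigma^\varphi$ and commutes with $E$.

\begin{lemm}\label{martingale}
Let $N_1\subset N_2\subset\cdots$ be subalgebras generating $N$, with conditional expectations $E_n:N\to N_n$ which preserve a faithful normal state $\varphi$.
Then we have $\|\psi\circ E_n-\psi\|\to0$ for any $\psi\in N_*$.
\end{lemm}
\begin{proof}
If $\psi=a\varphi$ with $a\in N_m$, then $\psi\circ E_n=\psi$ for $n\geq m$.
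Such functionals are norm dense in $N_*$ by the Hahn--Banach theorem.
\end{proof}

\subsection{The topology on endomorphisms}
Let $\rho$ be a finite index endomorphism of a factor $M$ of type III.
We write $E_\rho$ for the minimal expectation onto $\rho(M)$, $d(\rho)^2$ for its index and $\phi_\rho:=\rho^{-1}\circ E_\rho$ for the standard left inverse.
The bimodule property of $E_\rho$ gives
\begin{equation}\label{bimodule}
(a\psi b)\circ\phi_\rho=\rho(a)(\psi\circ\phi_\rho)\rho(b)\qquad(a,b\in M,\ \psi\in M_*).
\end{equation}
Following Masuda--Tomatsu \cite{MT1}, we write $\rho_n\to\sigma$ when $\psi\circ\phi_{\rho_n}\to\psi\circ\phi_\sigma$ in norm for every $\psi\in M_*$.
Since $\phi_{\Ad u\circ\rho}=\phi_\rho\circ\Ad u^*$, the convergence $\Ad u_n\circ\rho\to\sigma$ means that
\begin{equation}\label{convergence}
\|u_n(\psi\circ\phi_\rho)u_n^*-\psi\circ\phi_\sigma\|\to0\qquad(\psi\in M_*).
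\end{equation}

\subsection{The core and the Haagerup--St\o rmer invariant}
For a faithful normal semifinite weight $\varphi$ of $N$, the core $\tilde N=N\rtimes_{\sigma^\varphi}\mathbf R$ is generated by $N$ and unitaries $\lambda_t^\varphi$.
The cores for different weights are identified by $\lambda_t^{\varphi'}=[D\varphi':D\varphi]_t\lambda_t^\varphi$.
The dual action $\theta$ fixes $N$ and satisfies $\theta_s(\lambda_t^\varphi)=e^{-ist}\lambda_t^\varphi$.
The dual weight of $\psi$ is $\tilde\psi:=\psi\circ\int_{\mathbf R}\theta_s\,ds$, and the canonical trace $\tau=\tau_N$ of $\tilde N$ is determined by $[D\tilde\varphi:D\tau]_t=\lambda_t^\varphi$.

For $\psi\in N_*^+$, write $\tilde\psi=\tau(h_\psi\,\cdot\,)$ and set $e_\psi:=1_{(1,\infty)}(h_\psi)$.
We recall the following from the construction of Haagerup's $L^1$-space (See Haagerup \cite{H1} or Chapter II of Terp \cite{Te}).
The map $\psi\mapsto h_\psi$ is additive, we have $h_\psi^{it}=\lambda_t^\psi$ when $\psi$ is faithful, and
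\[ h_{a\psi a^*}=ah_\psi a^*\quad(a\in N),\qquad \tau(e_\psi)=\psi(1). \]
The invariant of Haagerup--St\o rmer \cite{HS} is the normal positive functional
\[ \hat\psi(z):=\tau(e_\psi z)\qquad(z\in\cZ(\tilde N)). \]

\begin{lemm}\label{basic}
\textup{(1)} We have $\widehat{v\psi v^*}=\hat\psi$ for any $\psi\in N_*^+$ and any isometry $v\in N$.

\textup{(2)} We have $\|\hat\psi-\hat\chi\|\leq\|\psi-\chi\|$ for any $\psi,\chi\in N_*^+$.

\textup{(3)} If $z\in\cZ(\tilde N)$ and $\hat\psi(z)=0$ for all $\psi\in N_*^+$, then $z=0$.
\end{lemm}
\begin{proof}
(1) This follows from $e_{v\psi v^*}=ve_\psi v^*$.

(2) Set $\omega:=\psi+(\chi-\psi)_+=\chi+(\chi-\psi)_-$.
We have $e_\psi\wedge(1-e_\omega)=0$, because a unit vector $\xi$ in its range would satisfy $1<\|h_\psi^{1/2}\xi\|\leq\|h_\omega^{1/2}\xi\|\leq1$.
Hence $e_\psi\precsim e_\omega$, and so $\hat\psi\leq\hat\omega$.
Likewise $\hat\chi\leq\hat\omega$.
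Therefore
\[ \|\hat\psi-\hat\chi\|\leq(\hat\omega-\hat\psi)(1)+(\hat\omega-\hat\chi)(1)=(\omega-\psi)(1)+(\omega-\chi)(1)=\|\psi-\chi\|. \]

(3) Let $\varphi$ be a faithful normal state.
For $r>0$, the projection $q_r:=1_{(r,\infty)}(h_\varphi)$ has finite trace.
For a projection $p$ of the centralizer $N_\varphi$, we have $q_rp=e_{r^{-1}p\varphi p}$.
Hence the normal functional $N\ni x\mapsto\tau(zq_rx)$ vanishes on $N_\varphi$.
It is $\sigma^\varphi$-invariant, and the averages $\frac1L\int_0^L\sigma_t^\varphi(x)\,dt$ have a $\sigma$-weak cluster point in $N_\varphi$ as $L\to\infty$.
So it vanishes on $N$.
Since $q_r\lambda_t^\varphi$ is in the $\sigma$-weakly closed span of $\{q_s\}_{s\geq r}$, we get $\tau(zq_r\lambda_t^\varphi x)=0$ for all $t\in\mathbf R$ and $x\in N$.
Thus $zq_r=0$, and $q_r\to1$ as $r\to0$.
\end{proof}

\begin{lemm}\label{functorial}
Let $E$ be a faithful normal conditional expectation from $N$ onto $A$, and $\varphi$ a faithful normal semifinite weight of $A$.
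Regard $\tilde A$ as a subalgebra of $\tilde N$ by $\lambda_t^\varphi=\lambda_t^{\varphi\circ E}$.
Let $\bar E:\tilde N\to\tilde A$ be the faithful normal conditional expectation obtained by restricting $E\otimes\mathrm{id}_{B(L^2\mathbf R)}$, so that
\[ \bar E(x\lambda_t^{\varphi\circ E})=E(x)\lambda_t^\varphi\qquad(x\in N,\ t\in\mathbf R). \]
Then we have $\tau_N=\tau_A\circ\bar E$ and $\bar E(\cZ(\tilde N))\subset\cZ(\tilde A)$.
For $\psi\in A_*^+$, we have
\[ e_{\psi\circ E}=e_\psi,\qquad\widehat{\psi\circ E}=\hat\psi\circ\bar E|_{\cZ(\tilde N)}. \]
\end{lemm}
\begin{proof}
Since $\bar E$ commutes with $\theta$, the dual weights of $\varphi\circ E$ and $\psi\circ E$ are $\tilde\varphi\circ\bar E$ and $\tilde\psi\circ\bar E$.
The equality
\[ [D\tilde\varphi\circ\bar E:D\tau_A\circ\bar E]_t=[D\tilde\varphi:D\tau_A]_t=\lambda_t^\varphi \]
shows that $\tau_A\circ\bar E=\tau_N$.
Hence $\tilde\psi\circ\bar E=\tau_N(h_\psi\,\cdot\,)$, which gives $h_{\psi\circ E}=h_\psi$ and $e_{\psi\circ E}=e_\psi$.
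For $z\in\cZ(\tilde N)$, the bimodule property of $\bar E$ shows that $\bar E(z)$ commutes with $\tilde A$ and that $\tau_N(e_\psi z)=\tau_A(e_\psi\bar E(z))$.
\end{proof}

\subsection{Canonical extension of endomorphisms}
Let $M$ and $\rho$ be as in Subsection 2.2.
Izumi's canonical extension $\tilde\rho$ \cite{I} and its normal left inverse $\phi_{\tilde\rho}$ (Lemma 3.5 of Masuda--Tomatsu \cite{MT1}) are the maps on $\tilde M$ given by
\begin{align*}
\tilde\rho(x\lambda_t^\varphi)&=d(\rho)^{it}\rho(x)[D\varphi\circ\phi_\rho:D\varphi]_t\lambda_t^\varphi,\\
\phi_{\tilde\rho}(x\lambda_t^\varphi)&=d(\rho)^{-it}\phi_\rho(x[D\varphi:D\varphi\circ\phi_\rho]_t)\lambda_t^\varphi.
\end{align*}
Set $\bar\phi_\rho:=\phi_{\tilde\rho}\circ\theta_{-\log d(\rho)}$.
Then the second formula becomes
\[ \bar\phi_\rho(x\lambda_t^{\varphi\circ\phi_\rho})=\phi_\rho(x)\lambda_t^\varphi. \]
In other words, once $A=\rho(M)$ is identified with $M$ through $\rho$, the map $\bar\phi_\rho$ is the map $\bar E$ of Lemma \ref{functorial} for $E=E_\rho$.
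Hence $\bar\phi_\rho$ maps $\cZ(\tilde M)$ into itself, and
\begin{equation}\label{transform}
\widehat{\psi\circ\phi_\rho}=\hat\psi\circ\bar\phi_\rho|_{\cZ(\tilde M)}\qquad(\psi\in M_*^+).
\end{equation}

\section{The main theorem}
The equivalence of (1) and (2) below is the main theorem of Shimada \cite{S}.
We add condition (3), through which our proof passes.

\begin{theo}\label{main}
Let $M$ be an AFD factor of type $\mathrm{III}$.
For finite index endomorphisms $\rho$ and $\sigma$ of $M$, the following are equivalent.

\medskip

\textup{(1)} The maps $\phi_{\tilde\rho}\circ\theta_{-\log(d(\rho)/d(\sigma))}$ and $\phi_{\tilde\sigma}$ agree on $\cZ(\tilde M)$.

\textup{(2)} We have $\Ad u_n\circ\rho\to\sigma$ for some sequence $\{u_n\}$ of unitaries of $M$.

\textup{(3)} We have $\widehat{\psi\circ\phi_\rho}=\widehat{\psi\circ\phi_\sigma}$ for any $\psi\in M_*^+$.
\end{theo}

Since no special case is used in the proof, we also obtain a proof of Theorem 1 (1) of Kawahigashi--Sutherland--Takesaki \cite{KST}.

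\begin{cor}
An automorphism $\alpha$ of an AFD factor $M$ of type $\mathrm{III}$ is approximately inner if and only if $\tilde\alpha$ is trivial on $\cZ(\tilde M)$.
\end{cor}
\begin{proof}
Take $\rho=\mathrm{id}$ and $\sigma=\alpha$, and note that $d(\alpha)=1$ and $\phi_{\tilde\alpha}=\tilde\alpha^{-1}$.
\end{proof}

We begin with the implications which do not need approximate finiteness.

\begin{proof}[Proof of \textup{(1)} $\Leftrightarrow$ \textup{(3)} and \textup{(2)} $\Rightarrow$ \textup{(3)} of Theorem \ref{main}]
Composing with $\theta_{-\log d(\sigma)}$ on the right, we see that (1) holds if and only if $\bar\phi_\rho$ and $\bar\phi_\sigma$ agree on $\cZ(\tilde M)$.
By \eqref{transform} and Lemma \ref{basic} (3), this is equivalent to condition (3).

For $\psi\in M_*^+$ and any unitary $u\in M$, Lemma \ref{basic} (1), (2) give
\[ \|\widehat{\psi\circ\phi_\rho}-\widehat{\psi\circ\phi_\sigma}\|\leq\|u(\psi\circ\phi_\rho)u^*-\psi\circ\phi_\sigma\|. \]
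Hence condition (2) implies condition (3).
\end{proof}

It remains to show implication (3) $\Rightarrow$ (2).
In Section 4, we find a unitary for a single functional.
In Section 5, we find one for all the functionals which factor through an expectation onto a finite dimensional subalgebra.
From now on, $M$ is an AFD factor of type III.

\section{Approximation by subalgebras of type I}
Approximate finiteness is used only through the following classical result.

\begin{theo}[Connes \cite{C3, C4}, Haagerup \cite{H2}]\label{krieger}
Every AFD factor of type $\mathrm{III}$ is isomorphic to $L^\infty(X,\mu)\rtimes_T\mathbf Z$ for some ergodic nonsingular automorphism $T$ of a nonatomic standard probability space $(X,\mu)$.
\end{theo}

\begin{lemm}\label{towers}
\textup{(1)} There exist a faithful normal state $\varphi$ of $M$ and subalgebras $A_1\subset A_2\subset\cdots$ generating $M$, with $\varphi$-preserving conditional expectations $E_n:M\to A_n$, such that each $A_n$ is of the form $\bigoplus_{k\geq1}L^\infty(Y_k)\otimes M_k(\mathbf C)$.

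\textup{(2)} For any finite set $S\subset M_*$ and $\epsilon>0$, there exists a normal conditional expectation $E$ from $M$ onto a finite dimensional subalgebra with $\|\psi\circ E-\psi\|<\epsilon$ for $\psi\in S$.
\end{lemm}
\begin{proof}
(1) Write $M$ as in Theorem \ref{krieger}, and let $U$ be the canonical unitary, with $U1_YU^*=1_{TY}$.
Choose measurable sets $B_1\supset B_2\supset\cdots$ with $0<\mu(B_n)\to0$.
Let $A_n$ be generated by $L^\infty(X)$ and $U1_{X\setminus B_n}$.
These algebras increase and generate $M$.
Let $\varphi$ be the composition of $\mu$ with the canonical expectation onto $L^\infty(X)$.
Its modular group fixes $L^\infty(X)$ pointwise and multiplies $U$ by elements of $L^\infty(X)$.
So it preserves $A_n$, and Takesaki's theorem gives $E_n$.

Fix $n$.
Since $T$ is ergodic and $\mu$ is nonatomic, almost every orbit visits $B_n$ infinitely often in both directions.
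Let $Y_k$ be the set of $y\in TB_n$ with $\min\{j\geq0\mid T^jy\in B_n\}=k-1$.
Then the Kakutani towers $\{T^jY_k\}_{0\leq j<k}$, $k\geq1$, partition $X$ up to a null set.
The partial isometry $U1_{X\setminus B_n}$ kills the top level of each tower and moves every other level one step up.
Hence $A_n\cong\bigoplus_kL^\infty(Y_k)\otimes M_k(\mathbf C)$, with matrix units $U^i1_{Y_k}U^{-j}$, $0\leq i,j<k$.

(2) By Lemma \ref{martingale}, there is an $n$ with $\|\psi\circ E_n-\psi\|<\epsilon/2$ for $\psi\in S$.
The algebra $A_n$ has a faithful normal tracial state.
It is generated by an increasing sequence of finite dimensional subalgebras $F_j$, which consist of matrix valued step functions on the first $j$ summands and of scalars on the sum of the others.
Let $G_j:A_n\to F_j$ be the trace-preserving expectations.
By Lemma \ref{martingale} applied to $A_n$, the expectation $E:=G_j\circ E_n$ works for large $j$.
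\end{proof}

On an algebra of this form, the invariant $\hat\psi$ just counts eigenvalues.

\begin{lemm}\label{eigenvalues}
Let $A=\bigoplus_{k\geq1}L^\infty(Y_k)\otimes M_k(\mathbf C)$ and $\psi,\chi\in A_*^+$.
Then there exists a unitary $u$ of $A$ with $\|u\psi u^*-\chi\|=\|\hat\psi-\hat\chi\|$.
\end{lemm}
\begin{proof}
Let $(Y,\mu)$ be the disjoint union of the spaces $Y_k$.
Let $a$, $b$ be the densities of $\psi$, $\chi$ with respect to the trace $\tr:=\int_Y\mathrm{Tr}\,d\mu$, and let $a_i(y)$, $b_i(y)$ be the eigenvalues of $a(y)$, $b(y)$ in decreasing order.
By diagonalizing both measurably, we get a unitary $u$ of $A$ with
\[ \|u\psi u^*-\chi\|=\int_Y\sum_i|a_i(y)-b_i(y)|\,d\mu(y). \]
Identify $\tilde A$ with $A\otimes L^\infty(0,\infty)$ so that $\lambda_t^{\tr}$ is the function $s\mapsto s^{-it}$.
Then $\tilde\psi=\psi\otimes s^{-1}ds$, $\tau=\tr\otimes ds$ and $h_\psi(y,s)=s^{-1}a(y)$.
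Hence, on $\cZ(\tilde A)=L^\infty(Y\times(0,\infty))$, the functional $\hat\psi$ has the density $\#\{i\mid a_i(y)>s\}$ with respect to $d\mu\,ds$, and similarly for $\hat\chi$.
One of the sets $\{i\mid a_i(y)>s\}$ and $\{i\mid b_i(y)>s\}$ contains the other.
Therefore
\begin{align*}
\|\hat\psi-\hat\chi\|&=\int_Y\int_0^\infty\sum_i|1_{(0,a_i(y))}(s)-1_{(0,b_i(y))}(s)|\,ds\,d\mu(y)\\
&=\int_Y\sum_i|a_i(y)-b_i(y)|\,d\mu(y).\qedhere
\end{align*}
\end{proof}

Passing to the limit, we obtain the AFD case of the formula of Haagerup--St\o rmer \cite{HS}.

\begin{prop}\label{distance}
For $\psi,\chi\in M_*^+$, we have
\[ \inf_u\|u\psi u^*-\chi\|=\|\hat\psi-\hat\chi\|, \]
where $u$ runs over the unitaries of $M$.
\end{prop}
\begin{proof}
By Lemma \ref{basic}, the inequality $\geq$ holds and both sides are norm continuous in $(\psi,\chi)$.
Take $\varphi$, $A_n$ and $E_n$ as in Lemma \ref{towers} (1).
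By Lemma \ref{martingale}, we may assume that $\psi=\psi\circ E_m$ and $\chi=\chi\circ E_m$ for some $m$.
Then, for $n\geq m$, we have $\psi=\psi_n\circ E_n$ and $\chi=\chi_n\circ E_n$, where $\psi_n$, $\chi_n$ are the restrictions to $A_n$.

Realize $\tilde A_n$ as the subalgebra of $\tilde M$ generated by $A_n$ and $\{\lambda_t^\varphi\}$.
These subalgebras increase and generate $\tilde M$.
By Lemma \ref{functorial}, the canonical trace of $\tilde A_n$ is the restriction of $\tau$, and $e_{\psi_n}=e_\psi$, $e_{\chi_n}=e_\chi$ for $n\geq m$.
Hence by Lemma \ref{eigenvalues}, there exist a unitary $u_n\in A_n$ and a contraction $z_n\in\cZ(\tilde A_n)$ with
\[ \|u_n\psi u_n^*-\chi\|=\|(u_n\psi_nu_n^*-\chi_n)\circ E_n\|=\|\hat\psi_n-\hat\chi_n\|=\tau((e_\psi-e_\chi)z_n). \]
Let $z$ be a $\sigma$-weak cluster point of $\{z_n\}$.
It commutes with every $\tilde A_n$, so it is a contraction of $\cZ(\tilde M)$.
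Since $e_\psi$ and $e_\chi$ have finite trace, we conclude that
\[ \inf_u\|u\psi u^*-\chi\|\leq\tau((e_\psi-e_\chi)z)\leq\|\hat\psi-\hat\chi\|.\qedhere \]
\end{proof}

\section{Patching by matrix units}
The unitary in the next proof is given by the usual formula for conjugating two systems of matrix units, which Section 4 of \cite{S} uses inside the core.
The formula leaves one partial isometry free for each simple summand, and we choose it by Proposition \ref{distance}.

\begin{lemm}\label{patch}
Assume that $\rho$ and $\sigma$ satisfy condition \textup{(3)} of Theorem \ref{main}.
Let $E$ be a normal conditional expectation from $M$ onto a finite dimensional subalgebra $F$, and let $\epsilon>0$.
Then there exists a unitary $u$ of $M$ with
\[ \|u(\psi\circ E\circ\phi_\rho)u^*-\psi\circ E\circ\phi_\sigma\|\leq\epsilon\|\psi\| \]
for any $\psi\in M_*$.
\end{lemm}
\begin{proof}
Let $\{f_{ij}^k\}$ be matrix units of $F$, where $k$ labels the simple summands.
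Define normal states $\omega_k$ of $M$ by $E(f_{11}^kxf_{11}^k)=\omega_k(x)f_{11}^k$.
Then we have $E(x)=\sum_{k,i,j}\omega_k(f_{1i}^kxf_{j1}^k)f_{ij}^k$, that is,
\begin{equation}\label{expansion}
\psi\circ E=\sum_{k,i,j}\psi(f_{ij}^k)\,f_{j1}^k\omega_kf_{1i}^k\qquad(\psi\in M_*).
\end{equation}
Set $\alpha_k:=\omega_k\circ\phi_\rho$ and $\beta_k:=\omega_k\circ\phi_\sigma$.
Their supports are majorized by $\rho(f_{11}^k)$ and $\sigma(f_{11}^k)$, respectively.
Since $M$ is a factor of type III, there exist isometries $s_k,t_k\in M$ with $s_ks_k^*=\rho(f_{11}^k)$ and $t_kt_k^*=\sigma(f_{11}^k)$.
By Lemma \ref{basic} (1) and the assumption, we have
\[ \widehat{s_k^*\alpha_ks_k}=\hat\alpha_k=\hat\beta_k=\widehat{t_k^*\beta_kt_k}. \]
Hence Proposition \ref{distance} gives a unitary $w_k$ with $\|w_ks_k^*\alpha_ks_kw_k^*-t_k^*\beta_kt_k\|<\epsilon/\dim F$.
The partial isometry $v_k:=t_kw_ks_k^*$ satisfies
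\[ v_k^*v_k=\rho(f_{11}^k),\qquad v_kv_k^*=\sigma(f_{11}^k),\qquad\|v_k\alpha_kv_k^*-\beta_k\|<\epsilon/\dim F. \]
Set
\[ u:=\sum_{k,i}\sigma(f_{i1}^k)v_k\rho(f_{1i}^k). \]
This is a unitary of $M$, and $u\rho(f_{j1}^k)=\sigma(f_{j1}^k)v_k$.
By \eqref{expansion} and \eqref{bimodule}, we have
\[ u(\psi\circ E\circ\phi_\rho)u^*-\psi\circ E\circ\phi_\sigma=\sum_{k,i,j}\psi(f_{ij}^k)\,\sigma(f_{j1}^k)(v_k\alpha_kv_k^*-\beta_k)\sigma(f_{1i}^k). \]
The sum has $\dim F$ terms, each of norm at most $\epsilon\|\psi\|/\dim F$.
\end{proof}

\section{The proof of the main theorem}
\begin{proof}[Proof of implication \textup{(3)} $\Rightarrow$ \textup{(2)} of Theorem \ref{main}]
Fix a sequence $\{\psi_i\}$ which is dense in the unit ball of $M_*$.
For each $n$, Lemma \ref{towers} (2) gives a normal conditional expectation $E$ onto a finite dimensional subalgebra with $\|\psi_i\circ E-\psi_i\|<1/n$ for $i\leq n$.
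Let $u_n$ be the unitary of Lemma \ref{patch} for this $E$ and $\epsilon=1/n$.
Then we have
\[ \|u_n(\psi_i\circ\phi_\rho)u_n^*-\psi_i\circ\phi_\sigma\|\leq2\|\psi_i\circ E-\psi_i\|+\frac1n<\frac3n \]
for $i\leq n$.
By density, \eqref{convergence} holds.
Thus $\Ad u_n\circ\rho\to\sigma$.
\end{proof}

\begin{rema}
The finiteness of the indices and the minimality of the expectations served only to define the objects in the statement.
Let $\rho_1$, $\rho_2$ be any endomorphisms of $M$ with faithful normal conditional expectations $P_1$, $P_2$ onto their images, and set $\Phi_j:=\rho_j^{-1}\circ P_j$.
Lemma \ref{functorial} gives maps $\bar\Phi_j$ on $\tilde M$ with $\bar\Phi_j(x\lambda_t^{\varphi\circ\Phi_j})=\Phi_j(x)\lambda_t^\varphi$.
The proof above shows, without change, that $\bar\Phi_1$ and $\bar\Phi_2$ agree on $\cZ(\tilde M)$ if and only if there exist unitaries $u_n\in M$ with $\|u_n(\psi\circ\Phi_1)u_n^*-\psi\circ\Phi_2\|\to0$ for all $\psi\in M_*$.
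\end{rema}

\end{document}
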